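\documentclass[11pt]{amsart}
\usepackage{amssymb,amsfonts}

\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\Fr}{\operatorname{Fr}}
\newcommand{\cO}{\mathcal O}
\newcommand{\sE}{\mathsf E}
\newcommand{\sW}{\mathsf W}
\newcommand{\sT}{\mathsf T}
\newcommand{\sM}{\mathsf M}
\newcommand{\sG}{\mathsf G}
\newcommand{\sL}{\mathsf L}
\newcommand{\sB}{\mathsf B}
\newcommand{\sI}{\mathsf I}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\begin{document}

\title{The Verlinde bundles in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We decompose the Verlinde bundles of all ranks and levels on an elliptic curve in any characteristic, and more generally over any local ring. The summands are Fourier--Mukai transforms of torsion subschemes of the curve, and their multiplicities do not depend on the curve. In genus at least $2$, we show that the Verlinde bundles split into simple semihomogeneous bundles unless the characteristic divides both the rank and the level. In the latter case the analogue of the genus $1$ decomposition fails for every curve.
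\end{abstract}
\maketitle

\section{Introduction}

The Verlinde bundles of Popa \cite{Po} assemble the spaces of generalized theta functions of a curve into vector bundles on its Jacobian. Over the complex numbers, their splitting is governed by the characters of a finite Heisenberg group. In characteristic $p$ this group becomes a nonreduced group scheme, and its representations need not be semisimple. We determine the splitting in genus $1$ in every characteristic, and we show that the form of the answer is special to genus $1$.

Let $C$ be a smooth projective curve of genus $g\geq1$ over an algebraically closed field $\Bbbk$, and fix a line bundle $\kappa$ of degree $g-1$ on $C$. The condition $h^0(G\otimes\kappa)\neq0$ defines a determinant line bundle $\Theta_n$ on the moduli $U_C(n,0)$ of semistable bundles $G$ of rank $n$ and degree $0$. The Verlinde bundle of level $m\geq 1$ is
$$\sE_{n,m}={\det}_\star\left(\Theta_n^m\right),\qquad \det:U_C(n,0)\to J=\operatorname{Jac}(C).$$
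The pushforward may be taken from the moduli stack. Throughout, we write
$$n=hr,\qquad m=hk,\qquad \gcd(r,k)=1.$$
The following is known when $\Bbbk=\mathbb C$:
\begin{itemize}
\item[(i)] Popa \cite{Po} showed that $\sE_{n,m}$ is polystable, and that it becomes a sum of line bundles after pullback by $n:J\to J$;
\item[(ii)] for $g=1$, Oprea \cite{O1} found the stable summands of $\sE_{n,m}$ and their multiplicities;
\item[(iii)] for any $g$ and odd $h$, Oprea \cite{O2} expressed $\sE_{n,m}$ as an explicit sum of simple semihomogeneous bundles.
\end{itemize}
The case of positive characteristic was raised in \cite{O1}, with the expectation that the Hasse invariant should enter the answer. In a related direction, Schr\"oer \cite{Sch} proved that the decomposition of tensor products of unipotent bundles is the same on ordinary and on supersingular elliptic curves, and suggested that symmetric powers behave differently.
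\vskip.1in

To state our first result, let $(X,o)$ be an elliptic curve, identified with its Jacobian, and take $\kappa=\cO_X$. For $y\in X$, let $\sW_{r,k,y}$ be the stable bundle of rank $r$ and determinant $\cO_X((k-1)[o]+[y])$. Let $\mathcal U_{r,k}$ be a bundle on $X\times X$ which restricts to $\sW_{r,k,y}$ on each $X\times\{y\}$. An effective divisor $Z\subset X$ gives a bundle
$$\sW_{r,k}(Z)=\pr_{1\star}\left(\mathcal U_{r,k}|_{X\times Z}\right)$$
of rank $r\deg Z$. We regard the kernel $X[d]$ of multiplication by $d$ as a divisor of degree $d^2$. With $\mu$ denoting the M\"obius function, set
\begin{equation}\label{omega}
\Omega_d=\frac{1}{(r+k)d^2}\sum_{\delta|d}\mu\left(\frac d\delta\right)(-1)^{rk(d-\delta)}\binom{(r+k)\delta}{r\delta}.
\end{equation}

\begin{theorem}\label{main}
Let $X$ be an elliptic curve over an algebraically closed field of any characteristic. If $h$ is odd or $rk$ is even, then
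\begin{equation}\label{f1}
\sE_{hr,hk}\cong\bigoplus_{d|h}\sW_{r,k}(X[d])^{\oplus\Omega_d}.
\end{equation}
If $h$ is even and $rk$ is odd, then
\begin{equation}\label{f2}
\begin{split}
\sE_{hr,hk}\cong&\bigoplus_{d|h,\ d\text{ odd}}\Big(\sW_{r,k}(X[2d]-X[d])^{\oplus\Omega_d}\oplus\sW_{r,k}(X[2d])^{\oplus(\Omega_{2d}-\Omega_d)}\Big)\\
&\oplus\bigoplus_{d|h,\ 4|d}\sW_{r,k}(X[d])^{\oplus\Omega_d}.
\end{split}
\end{equation}
\end{theorem}

In characteristic $0$, these formulas regroup the main theorem of \cite{O1}, which is an input to our proof. The new content is in characteristic $p$ dividing $h$. There, specialization from characteristic $0$ gives the Jordan--H\"older factors, but does not determine the extensions between them. For $r=1$, the numbers \eqref{omega} agree with Reineke's expression \cite{Re} for the Donaldson--Thomas invariants of the quiver with $k+1$ loops.

Theorem \ref{main} lists all indecomposable summands. Indeed, if $Z=\sum l_y[y]$, then $\sW_{r,k}(Z)$ is the sum of the indecomposable bundles $\sW_{r,k}(l_y[y])$. If $p^a$ is the largest power of $p$ dividing $d$, each point of $X[d]$ has multiplicity $p^a$ when $X$ is ordinary, and $p^{2a}$ when $X$ is supersingular. This is the only way in which the Hasse invariant intervenes.

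For example, write $\Theta=\cO_X([o])$, and let $\mathsf F_l$ be Atiyah's indecomposable unipotent bundle of rank $l$. In odd characteristic $p$ we find
$$\sE_{p,pk}\otimes\Theta^{-k}\cong
\begin{cases}
\cO_X\oplus\bigoplus_{\xi^p=\cO}(\mathsf F_p\otimes\xi)^{\oplus\Omega_p}&\text{if $X$ is ordinary,}\\
\cO_X\oplus\mathsf F_{p^2}^{\oplus\Omega_p}&\text{if $X$ is supersingular,}
\end{cases}$$
where $p^2\Omega_p=\frac1{k+1}\binom{(k+1)p}{p}-1$. On the supersingular curve in characteristic $2$, we have $\sE_{2,2}\cong\Theta\otimes\mathsf F_3$.

Formulas \eqref{f1} and \eqref{f2} also make sense in families. Theorem \ref{base} in Section \ref{secbase} shows that they hold over every local ring.
\vskip.1in

One would like a similar extension of the higher genus theorem of \cite{O2}. Each bundle $\sW_{r,k}(X[d])$ is a direct summand of a sum of pushforwards of line bundles under a multiplication map; see Remark \ref{push}. Condition (iii) below is thus a weak form of \eqref{f1}. It is meaningful in any genus, and it prescribes no multiplicities. Even this weak form fails in all cases where $g\geq2$ and $p$ divides $h$.

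\begin{theorem}\label{genus}
Let $C$ be any smooth projective curve of genus $g\geq2$ over an algebraically closed field of characteristic $p>0$. The following are equivalent:
\begin{itemize}
\item[(i)] $p$ does not divide $\gcd(n,m)$;
\item[(ii)] $\sE_{n,m}$ is a direct sum of simple semihomogeneous bundles;
\item[(iii)] each indecomposable summand of $\sE_{n,m}$ is a direct summand of $d_\star A$, for some multiplication map $d:J\to J$, $d\geq1$, and some line bundle $A$.
\end{itemize}
\end{theorem}

For $g\geq 2$ we do not compute multiplicities, and we do not classify the summands which occur when $p$ divides $h$.

\section{The proof of Theorem \ref{main}}\label{two}

We argue by induction on the power of $p$ dividing $h$. There are two ingredients:
\begin{itemize}
\item[(i)] a Fourier--Mukai transform turns $\sE_{n,m}$ into a sheaf on the finite scheme $X[h]$, whose cycle is known from characteristic $0$;
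\item[(ii)] a unipotent group scheme of order $p$ acts on $\sE_{n,m}$, and the Tate cohomology of this action is the smaller Verlinde bundle $\sE_{n/p,m/p}$.
\end{itemize}

\subsection{Geometry}\label{geom}
The constructions in the next two paragraphs apply over any base, up to line bundles pulled back from the base, and they commute with base change.

Let $\mathcal P$ be the normalized Poincar\'e bundle on $X\times X$. We use the description of the Verlinde bundles in \cite[Section 2.1]{O1}. The space $U_X(n,0)$ is $\Sym^nX$, the determinant is the addition map, and $\Theta_n$ is the locus of divisors containing $o$. The addition map is the bundle of lines in $\pr_{2\star}(\mathcal P\otimes\pr_1^\star\cO_X(n[o]))$, and $\Theta_n$ is cut out by evaluation at $o$. The dual of this vector bundle is $\sW_n=\sW_{n,1,o}$. Hence
\begin{equation}\label{sym}
\sE_{n,m}\cong\Sym^m\sW_n.
\end{equation}

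The bundles $\mathcal U_{r,k}$ are built from $\mathcal U_{1,0}=\mathcal P$ by the Euclidean algorithm. Twisting $\mathcal U_{r,k}$ by $\pr_1^\star\cO_X([o])$ gives $\mathcal U_{r,k+r}$. For $k>0$, the dual of the Fourier--Mukai transform of $\mathcal U_{r,k}$ in the first variable gives $\mathcal U_{k,r}$, after replacing $y$ by $-y$ if necessary.

We now work over $\Bbbk$. The classification of bundles on $X$ \cite{At,Od}, in the form given in \cite[Chapter 14]{Pol} and \cite{HP}, states that
$$\Phi_{r,k}(T)=\pr_{1\star}(\mathcal U_{r,k}\otimes\pr_2^\star T)$$
is an exact equivalence from sheaves of finite length to semistable bundles of slope $k/r$. Its inverse is
$$\tau_{r,k}(E)=R^1\pr_{2\star}(\mathcal U_{r,k}^\vee\otimes\pr_1^\star E).$$
By definition, $\Phi_{r,k}(\cO_Z)=\sW_{r,k}(Z)$. Comparing the determinants of the stable bundles parametrized by the two sides, we see that
\begin{equation}\label{fam}
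(1\times r)^\star\mathcal U_{r,k}\cong\pr_1^\star\sW_{r,k,o}\otimes\mathcal P,
\end{equation}
up to a line bundle from the second factor. Such a line bundle is trivial near any finite set. Flat base change therefore gives
\begin{equation}\label{twist}
\tau_{1,0}(E\otimes\sW_{r,k,o}^\vee)\cong r^\star\tau_{r,k}(E),
\end{equation}
compatibly with the endomorphisms of $E$.

Put $\sL=\cO_X(n[o])$. By \cite[Proposition 3.11]{Mu2}, we have $n^\star\sW_n\cong\sL^{\oplus n}$. Thus $n^\star\sE_{n,m}$ is a sum of copies of $\sL^m$, and $\sE_{n,m}$ is semistable of slope $k/r$. For fixed $r$ and $k$, we set
$$\sT_h=\tau_{r,k}(\sE_{hr,hk}).$$
The \emph{cycle} of a sheaf $T$ of finite length is the divisor $\sum_y\operatorname{length}(T_y)[y]$.

\begin{lemma}\label{cycle}
The sheaf $\sT_h$ is an $\cO_{X[h]}$-module, with cycle
$$\sum_{d|h}(-1)^{rk(h-d)}\,\Omega_d\,X[d].$$
The exponents in \eqref{f1} and \eqref{f2} are nonnegative integers.
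\end{lemma}

\begin{proof}
Over $\mathbb C$, Theorem 2 of \cite{O1} states that $\sE_{hr,hk}$ is a sum of bundles $\sW_{r,k,y}$ with $y\in X[h]$, and that a point $y$ of order $\omega$ occurs with multiplicity
$$\mathsf m_y=\sum_{\delta|h}\frac{(-1)^{(h+1)kr\delta}}{(r+k)\delta^2}\binom{(r+k)\delta}{r\delta}\left\{\frac{h/\omega}{h/\delta}\right\}.$$
The symbol is defined there as a product over primes, which expands to
$$\left\{\frac\lambda N\right\}=\sum_{e|N,\ N|e\lambda}\frac{\mu(e)}{e^2}.$$
Put $d=\delta e$, and note that $(h+1)\delta\equiv h-\delta \pmod 2$ for $\delta|h$. We obtain
$$\mathsf m_y=\sum_{\omega|d|h}(-1)^{rk(h-d)}\Omega_d.$$
This proves the first assertion over $\mathbb C$, hence in characteristic $0$. The choices $(h,\omega)=(d,d)$ and $(2d,d)$ exhibit all exponents in \eqref{f1} and \eqref{f2} as multiplicities.

In characteristic $p$, lift $X$ to the Witt vectors of $\Bbbk$. On the lifted curve, the complex $R\pr_{2\star}(\mathcal U_{r,k}^\vee\otimes\pr_1^\star\sE_{hr,hk})$ is locally a map $u$ between free modules of equal rank. This map is generically invertible on both fibers. Hence its cokernel is flat over the Witt vectors, and it restricts to $\sT_h$ on each geometric fiber. The ideal of $X[h]$ kills the cokernel after inverting $p$, so it kills it by flatness. Moreover, $\det u$ defines a relative Cartier divisor, whose fibers are the cycles in question. Such a divisor is determined by its generic fiber.
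\end{proof}

\subsection{Theta groups}\label{theta}
For later use, let $(J,\Theta)$ be any principally polarized abelian variety over $\Bbbk$. The Theta group scheme of $\sL=\Theta^n$ is a central extension
$$1\to\mathbb G_m\to\sG_n\to J[n]\to1$$
with nondegenerate commutator pairing. We need two facts about central extensions of a finite commutative group scheme by $\mathbb G_m$ over $\Bbbk$:
\begin{itemize}
\item[(T1)] the extension splits if it is commutative, and it is commutative if the finite group scheme has prime order \cite[\S23, Lemma 1]{Mum};
\item[(T2)] if the commutator pairing is nondegenerate, there is a unique irreducible representation of weight $1$, and every representation of weight $1$ is a sum of copies of it \cite[Chapter V]{MB}.
\end{itemize}

If $V$ is a representation of $\sG_n$ of weight $-j$, then $V\otimes\sL^j$ is $J[n]$-linearized. It descends to a bundle $\sB(V)$ with
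$$n^\star\sB(V)\cong V\otimes\sL^j.$$
By faithfully flat descent, $\sB$ is an exact equivalence from the representations of weight $-j$ to the bundles whose pullback by $n$ is a sum of copies of $\sL^j$. It respects tensor operations.

A representation $V$ of weight $0$ is a module over the group algebra of $J[n]$, that is, over the ring of functions on the Cartier dual $J[n]^\vee\cong J[n]$. We may therefore view $V$ as a sheaf on $J[n]$, and $\sB(V)$ is the Fourier--Mukai transform of this sheaf. The group algebra of a subgroup scheme $H\subset J[n]$ is the subring $\cO(H^\vee)\subset\cO(J[n])$. For $H=J[d]$, the corresponding surjection $J[n]\to H^\vee\cong J[d]$ is multiplication by $n/d$.

Suppose that the characteristic $p$ divides $n$. The preimage of $J[p]$ in $\sG_n/\mu_p$ is central, so it splits by (T1). We fix a splitting. Then $J[p]$ acts on every representation whose weight is divisible by $p$. This action commutes with $\sG_n$ and respects tensor products. Unipotent group schemes have no nontrivial characters, so the action of a unipotent subgroup is independent of the splitting. A unipotent subgroup $K$ of order $p$ lifts to $\sG_n$ itself by (T1). It thus acts in all weights, consistently with the above. Its group algebra is
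$$\cO(K^\vee)=\Bbbk[D]/(D^p).$$
Here $D=\sigma-1$ if $K=\mathbb Z/p\mathbb Z$ has generator $\sigma$, and $D$ acts on tensor products by the Leibniz rule if $K=\alpha_p$. If $K$ acts on a commutative algebra, each element $x$ has a $K$-invariant norm
\begin{equation}\label{norm}
\mathsf N(x)=\prod_{i=0}^{p-1}\sigma^ix\quad\text{if }K=\mathbb Z/p\mathbb Z,\qquad \mathsf N(x)=x^p\quad\text{if }K=\alpha_p.
\end{equation}
\vskip.1in

We return to $J=X$. By (T2), we have $\sW_n=\sB(\mathsf S)$, where $\mathsf S=H^0(X,\sL)^\vee$ is the dual Schr\"odinger representation. Setting $\sM_j=\Sym^j\mathsf S$, we obtain
$$\sE_{n,m}=\sB(\sM_m).$$
By Lemma \ref{cycle}, $\sE_{n,m}$ has a subbundle $\sW_{r,k,y}$ with $y\in X[h]$. Then $n^\star\sW_{r,k,y}\otimes\sL^{-m}$ is a degree $0$ subbundle of a trivial bundle, hence is trivial. Since $\sW_{r,k,o}$ and $\sW_{r,k,y}$ differ by an $n$-torsion line bundle, it follows that
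\begin{equation}\label{R}
\sW_{r,k,o}=\sB(R)
\end{equation}
for an $r$-dimensional representation $R$ of weight $-m$.

\begin{lemma}\label{dict}
Assume $p|h$, and let $H\subset X[p]$ be a unipotent subgroup scheme. An element $f\in\cO(H^\vee)$ acts on $\sM_m$, and therefore on $\sE_{n,m}$ and on $\sT_h$. Its action on $\sT_h$ is multiplication by the pullback of $f$ under the faithfully flat map
$$X[h]\xrightarrow{\ h/p\ }X[p]\to H^\vee.$$
Moreover, $\sM_m\cong H^0(\sT_h)^{\oplus r}$ as $\cO(H^\vee)$-modules.
\end{lemma}

\begin{proof}
The bundle $\sW_{r,k,o}$ is simple, so $H$ acts on $R$ by scalars, hence trivially. By \eqref{twist}, there is an isomorphism of sheaves on $X[n]$
$$\sM_m\otimes R^\vee\cong r^\star\sT_h,$$
compatible with the endomorphisms of $\sE_{n,m}$. On the left, $f\otimes1$ is the action of $f$ as an element of the group algebra of $X[n]$. This is multiplication by the pullback of $f$ to $X[n]$. The first claim follows, because $r:X[n]\to X[h]$ is faithfully flat. Since $\cO(X[n])$ is free of rank $r^2$ over $\cO(X[h])$, we also obtain $\sM_m^{\oplus r}\cong H^0(\sT_h)^{\oplus r^2}$. The Krull--Schmidt theorem gives the second claim.
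\end{proof}

\subsection{Algebra}\label{alg}
Assume that $p|h$. Let $K\subset X[p]$ be the unipotent subgroup scheme of order $p$. It is $\mathbb Z/p\mathbb Z$ if $X$ is ordinary, and $\alpha_p$ if $X$ is supersingular. For a module or sheaf $M$ on which $D$ acts, consider the Tate cohomology
$$\overline M=\ker D/D^{p-1}M.$$
For a finite dimensional module, $\dim\overline M$ counts the Jordan blocks of $D$ of size less than $p$.

We let $D$ act on $\cO_{X[h]}$-modules through the map $X[h]\to K^\vee$ of Lemma \ref{dict}. For such a module $T$,
\begin{equation}\label{proj}
\overline T=0\iff T\text{ is a projective }\cO_{X[h]}\text{-module}.
\end{equation}
Indeed, each local ring of $X[h]$ is free over $\Bbbk[D]/(D^p)$. So it has the form $\Bbbk[t]/(t^{pq})$, with $D$ equal to $t^q$ times a unit. Its indecomposable modules are
$$\sI_l=\Bbbk[t]/(t^l),\qquad 1\leq l\leq pq.$$
The operator $D$ has $\min(l,q)$ Jordan blocks on $\sI_l$, and these all have size $p$ exactly when $l=pq$.

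For $K=\mathbb Z/p\mathbb Z$, the next statement is classical. The argument by the Koszul complex, which applies equally to $\alpha_p$, goes back to Almkvist and Fossum \cite{AF}; see also \cite{Sy}.

\begin{lemma}\label{koszul}
As a graded $K$-module, $\bigoplus_j\sM_j$ is the direct sum of a free module and of a polynomial subring generated by $n/p$ invariants of degree $p$. Consequently, multiplication induces $\sG_n$-equivariant isomorphisms
$$\Sym^{j}\overline{\sM_p}\cong\overline{\sM_{jp}}.$$
\end{lemma}

\begin{proof}
The lift of $K$ to $\sG_n$ descends $\sL$ to a line bundle of degree $n/p$ on $X/K$. Thus $D$ has only $n/p$ Jordan blocks on the $n$-dimensional space $H^0(X,\sL)$. It follows that $\mathsf S\cong F^{\oplus n/p}$, where $F$ is the free $K$-module of rank $1$.

The tensor product of a free $K$-module with any $K$-module is free. For $0<i<p$, the module $\Lambda^iF$ is a summand of $F^{\otimes i}$, so it is free, while $\Lambda^pF$ is trivial. For $j>0$, the exact Koszul complex
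$$0\to\Sym^{j-p}F\to\Lambda^{p-1}F\otimes\Sym^{j-p+1}F\to\cdots\to F\otimes\Sym^{j-1}F\to\Sym^jF\to0$$
therefore has $p-1$ free middle terms. Taking a syzygy replaces a Jordan block of size $l<p$ by one of size $p-l$. Doing this $p-1$ times returns the original block, also when $p=2$. Hence $\Sym^jF$ and $\Sym^{j-p}F$ have the same nonfree blocks. There is a single block of size $1$ if $p|j$, and there are none otherwise.

Let $x$ generate $F$. The invariant $\mathsf N(x)^i$ has nonzero image in the trivial one dimensional quotient $\Sym^{ip}(F/DF)$. So it spans a direct summand of $\Sym^{ip}F$, and the complement is free. Thus $\Sym^\bullet F$ is the sum of $\Bbbk[\mathsf N(x)]$ and a free module. Tensoring $n/p$ copies proves the first statement. The second follows, since $D$ is linear over the ring $\ker D$, so that the image of $D^{p-1}$ is an ideal of this ring.
\end{proof}

We call the case where $p=2$, $X$ is supersingular, and $h/2$, $r$, $k$ are all odd \emph{exceptional}.

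\begin{proposition}\label{step}
Assume $p|h$. Outside the exceptional case, $\sT_h$ is the direct sum of $\sT_{h/p}$ and a projective $\cO_{X[h]}$-module. In the exceptional case, all nonprojective indecomposable summands of $\sT_h$ have length $3$, and their number at each point $y$ is the length of $\sT_{h/2}$ at $y$.
\end{proposition}

\begin{proof}
{\it Step 1.} We begin at level $p$, with the sheaf $T'=\tau_{n/p,1}(\sE_{n,p})$. Apply Lemma \ref{cycle} to the triple $(p,n/p,1)$, for which $\Omega_1=1$. It shows that $T'$ is an $\cO_{X[p]}$-module whose cycle differs from
$$(-1)^{(p-1)n/p}\,[o]$$
by a multiple of $X[p]$. By Lemmas \ref{dict} and \ref{koszul}, the sheaf $\overline{T'}$ has length $1$. So by \eqref{proj}, $T'$ has exactly one nonprojective indecomposable summand. The cycle forces this summand to be supported at $o$, and determines its length. Since $X[p]$ has length $p$ or $p^2$ at $o$, the summand is $\sI_1$ unless
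\begin{equation}\label{bad}
p=2,\qquad X\text{ is supersingular},\qquad n/2\text{ is odd},
\end{equation}
in which case it is $\sI_3$.

In either case $\overline{T'}$ is the skyscraper sheaf at $o$. The functors $\sB$ and $\tau$ are exact, so they commute with Tate cohomology. We conclude that $\sB(\overline{\sM_p})\cong\sW_{n/p}$. Lemma \ref{koszul} and \eqref{sym} now give
$$\sB(\overline{\sM_m})\cong\Sym^{m/p}\sW_{n/p}\cong\sE_{n/p,m/p}.$$
In other words,
\begin{equation}\label{tate}
\overline{\sT_h}\cong\sT_{h/p}.
\end{equation}

{\it Step 2.} Suppose that \eqref{bad} does not hold. The summand $\sI_1$ of $T'$ corresponds to a $\sG_n$-submodule $U\subset\sM_p$ which is killed by $D$ and maps isomorphically onto $\overline{\sM_p}$. Consider the $\sG_n$-equivariant multiplication map
$$\Sym^{m/p}U\to\sM_m.$$
By Lemma \ref{koszul}, it induces an isomorphism onto $\overline{\sM_m}$. By the same lemma, $\sM_m$ is the sum of a trivial and a free $K$-module, and $\overline{\sM_m}$ is identified with the trivial summand by projection. So the multiplication map is injective, and its cokernel is free over $K$. Applying $\tau_{r,k}\circ\sB$ and using \eqref{tate}, we obtain an exact sequence of $\cO_{X[h]}$-modules
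$$0\to\sT_{h/p}\to\sT_h\to Q\to0$$
with $\overline Q=0$. By \eqref{proj}, $Q$ is projective, and the sequence splits.

{\it Step 3.} Suppose that \eqref{bad} holds, so that $h/2$ and $r$ are odd. The group scheme $H=X[2]$ is unipotent, and each component of $X[h]$ maps isomorphically to $H^\vee=\operatorname{Spec}\Bbbk[t]/(t^4)$. Here $D$ is $t^2$ times a unit, so
$$\overline{\sI_1}=\sI_1,\qquad\overline{\sI_2}=\sI_2,\qquad\overline{\sI_3}=t\,\sI_3/t^2\sI_3\cong\sI_1,\qquad\overline{\sI_4}=0.$$
The scheme $X[h/2]$ is reduced. Hence \eqref{tate} shows that $\sI_2$ does not occur in $\sT_h$. By Lemma \ref{dict}, it does not occur in the $H$-module $\sM_m$ either. This applies to every even level $m$, with $n$ fixed.

We claim that the nonfree summands of the $H$-module $\sM_{2j}$ are all $\sI_1$ for $j$ even, and all $\sI_3$ for $j$ odd. For $j=1$ this follows from Step 1 and Lemma \ref{dict}. Tensoring the sequence $0\to\sI_3\to\sI_4\to\sI_1\to0$ with $\sI_3$ shows that $\sI_3\otimes\sI_3$ is the sum of $\sI_1$ and a free module. By induction, the nonfree summands of $\sM_{2j-2}\otimes\sM_2$ are therefore of the type claimed for $\sM_{2j}$. The multiplication map
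$$\sM_{2j-2}\otimes\sM_2\to\sM_{2j}$$
is surjective on Tate cohomology, by Lemma \ref{koszul}. However, any homomorphism $\sI_1\to\sI_3$ has image in $t^2\sI_3$, and any homomorphism $\sI_3\to\sI_1$ kills $t\,\sI_3$. Both are zero on Tate cohomology. So a summand of the other type cannot occur in $\sM_{2j}$, and the claim holds.

Now $m/2\equiv k\pmod2$. By Lemma \ref{dict}, the nonprojective summands of $\sT_h$ all have length $1$ if $k$ is even, and length $3$ if $k$ is odd. Their number at each point is given by \eqref{tate}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\sT_h^\circ$ be the sum of the sheaves $\cO_Z$ over the divisors $Z$ in \eqref{f1} or \eqref{f2}, with the indicated multiplicities. We must show that $\sT_h\cong\sT_h^\circ$. By Lemma \ref{cycle}, these are $\cO_{X[h]}$-modules with the same cycle. It is therefore enough to match their nonprojective indecomposable summands. If the characteristic does not divide $h$, then $X[h]$ is reduced and there are no such summands. So let $p|h$, and assume inductively that $\sT_{h/p}\cong\sT^\circ_{h/p}$.

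Suppose first that $p$ is odd, or $rk$ is even, or $4|h$. Then $h$ and $h/p$ fall under the same case of the Theorem. The sheaf $\sT_h^\circ$ is obtained from $\sT_{h/p}^\circ$ by adding the terms indexed by the divisors $d$ of $h$ for which $h/d$ is prime to $p$. The subschemes $Z$ in these terms are open and closed in $X[h]$, so the added sheaves are projective. We conclude by Proposition \ref{step}.

In the remaining case, $p=2$ and $h/2$, $r$, $k$ are odd. We have
$$\sT_{h/2}\cong\bigoplus_{d|h,\ d\text{ odd}}\cO_{X[d]}^{\oplus\Omega_d}.$$
For these $d$, the module $\cO_{X[2d]}$ is projective. The module $\cO_{X[2d]-X[d]}$ has one nonprojective summand at each point of $X[d]$, and no others. This summand has length $1$ if $X$ is ordinary, and length $3$ if $X$ is supersingular. Both answers agree with Proposition \ref{step}.
\end{proof}

\begin{remark}
The binomial coefficient in \eqref{omega} at least doubles when $\delta$ increases by $1$, so $\Omega_d>0$. If $p|h$, a nonreduced divisor therefore occurs in \eqref{f1} or \eqref{f2}. Thus the splitting into stable bundles found in \cite{O1} holds in characteristic $p$ if and only if $p\nmid h$.
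\end{remark}

\begin{remark}\label{push}
From \eqref{fam} and the identity $\Phi_{1,0}(\cO_{X[rd]})\cong(rd)_\star\cO_X$, we get
$$\sW_{r,k}(X[d])^{\oplus r^2}\cong\Phi_{r,k}(r_\star\cO_{X[rd]})\cong\sW_{r,k,o}\otimes(rd)_\star\cO_X\cong(rd)_\star(rd)^\star\sW_{r,k,o}.$$
By \eqref{R}, applied with $h=d$, the last bundle is a sum of copies of $(rd)_\star A$ for a line bundle $A$.
\end{remark}

\begin{remark}
Moduli spaces of nonzero degree reduce to Theorem \ref{main}, as in \cite[Section 3.1]{O1}. Let $\gcd(a,b)=1$. The functor $\tau_{a,b}$ identifies $U_X(na,nb)$ with $\Sym^nX$ and the determinant with addition. The Theta divisor defined by twisting with $\sW_{a,b,y}^\vee$ becomes the locus of divisors containing $y$. The resulting Verlinde bundle of level $m$ is a translate of $\sE_{n,m}$.
\end{remark}

\section{Arbitrary base and genus}

\subsection{Arbitrary base}\label{secbase}
By Section \ref{geom}, both sides of \eqref{f1} and \eqref{f2} are defined for an elliptic curve over a local ring. Note that $X[d]$ and $X[2d]-X[d]$ are relative effective Cartier divisors.

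\begin{theorem}\label{base}
The isomorphisms \eqref{f1} and \eqref{f2} hold for every elliptic curve over a local ring. In particular, they hold over every field.
\end{theorem}

\begin{proof}
Such a curve has a Weierstrass equation. It is thus a pullback of the universal Weierstrass curve $\rho:X\to B$ over the reduced scheme
$$B=\operatorname{Spec}\mathbb Z[a_1,a_2,a_3,a_4,a_6,\Delta^{-1}].$$
Let $E$ and $E^\circ$ be the left and right hand sides of the claimed isomorphism over $B$. At a geometric point $b$, Theorem \ref{main} gives
$$\dim\Hom(E^\circ_b,E_b)=\dim\End(E_b^\circ)=\sum_{Z,Z'}\operatorname{length}(Z_b\cap Z'_b),$$
where $Z$ and $Z'$ run over the divisors in the formula, with multiplicities.

These lengths do not depend on $b$. For \eqref{f1}, this is because $X[d]\cap X[d']=X[\gcd(d,d')]$. For \eqref{f2}, write $X[h]=X[2^e]\times_BX[h_0]$ with $h_0$ odd. Each $Z$ is then the product of some $X[d]$, $d|h_0$, with a member of the chain
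$$X[2]-[o]\subset X[2]\subset X[4]\subset\cdots\subset X[2^e].$$
The intersection of two such products is again such a product.

By Grauert's theorem, $\rho_\star\mathcal Hom(E^\circ,E)$ is locally free and commutes with base change. Now pull back to the local ring. The two bundles are isomorphic over a finite extension of the residue field. Pushing forward and using the Krull--Schmidt theorem, we see that they are isomorphic over the residue field itself. By base change, this isomorphism lifts to a homomorphism over the local ring. The lift is an isomorphism, by Nakayama's lemma and properness.
\end{proof}

\subsection{Arbitrary genus}\label{secgenus}
We turn to Theorem \ref{genus}. Let $C$ have genus $g\geq2$ over $\Bbbk$ of characteristic $p>0$, and use the notation of Section \ref{theta} for $J=\operatorname{Jac}(C)$ and $\Theta=\Theta_1$. Let $\mathcal L$ be the determinant line bundle on the moduli space $SU_C(n)$ of semistable bundles with trivial determinant. For its existence in positive characteristic, see \cite{Ho}.

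We recall a construction from \cite{Po,O2}, which is valid in any characteristic. The tensor product map $SU_C(n)\times J\to U_C(n,0)$ is the base change of $n:J\to J$ by the determinant, and it pulls $\Theta_n$ back to $\mathcal L\boxtimes\sL$. Hence $\sG_n$ acts on $\mathcal L$ with weight $-1$, and flat base change gives
$$\sE_{n,m}=\sB(\mathsf V),\qquad\mathsf V=H^0(SU_C(n),\mathcal L^m).$$

For a bundle $G$ on $C$ with $\chi(G)=0$, let $\Theta_G\subset J$ be the determinantal subscheme where $h^0(G\otimes\xi)\neq0$; see \cite{Ra}. If $\Theta_G\neq J$, then $G$ is semistable, and $\Theta_G$ is a divisor whose linear equivalence class depends only on the rank and determinant of $G$. The canonical section of $\Theta_n$ pulls back to a $\sG_n$-invariant section of $\mathcal L\boxtimes\sL$. It defines the $J[n]$-equivariant rational map
$$\theta:SU_C(n)\dashrightarrow|\sL|,\qquad G\mapsto\Theta_{G\otimes\kappa},$$
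under which linear forms pull back to global sections of $\mathcal L$.

Write $C=C'^{(p)}$, and let $\pi:C'\to C$ be the relative Frobenius. The pullback $\pi^\star:J\to J'=\operatorname{Jac}(C')$ is the Verschiebung isogeny of $J'$. Its kernel $\Sigma$ is unipotent of order $p^g$. Decompose $J[p]$ as the product of a unipotent group scheme $H$ and a power of $\mu_p$, and choose a subgroup scheme $K$ of order $p$ in $\Sigma$. We have
$$K\subset\Sigma\subset H\subset J[p].$$
The relative Frobenius $\Fr:J\to J^{(p)}$ maps $J[p]$ onto $\Sigma^{(p)}$ and kills $\mu_p$. Therefore, scheme-theoretically,
\begin{equation}\label{frob}
\Fr(H)=\Sigma^{(p)}.
\end{equation}

The next lemma is the only place where we use $g\geq2$.

\begin{lemma}\label{point}
If $p|n$, there is a point $z\in SU_C(n)$, fixed by $K$, such that $\theta(z)$ is defined and is not fixed by $\Sigma$.
\end{lemma}

\begin{proof}
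We first apply Cartier's logarithmic derivative. A point of $K$ with values in a $\Bbbk$-algebra $S$ gives a line bundle $P$ on $C_S$ with a trivialization of $\pi^\star P$. A local generator of $P$ then pulls back to an invertible function $\varphi$. The relative form $d\varphi/\varphi$ is independent of the generator and of the trivialization. We obtain a homomorphism from $K$ to the vector group $H^0(C',\omega_{C'})$. Since $\Hom(K,\mathbb G_a)$ is one dimensional, this homomorphism factors through the line spanned by a single form. As $g\geq2$, this form vanishes at some point $x\in C'$. Consequently, for every point of $K$, the restriction of $\varphi$ to the length $2$ subscheme $2x$ is a scalar.

Choose general points $y_1,\ldots,y_{g-1}\neq x$, so that
$$A=\cO_{C'}(x+y_1+\cdots+y_{g-1})$$
has $h^0(A)=1$. The two dimensional quotient $A|_{2x}$ of $\pi_\star A$ is killed by the maximal ideal of $\pi(x)$. So the preimage of any line in $A|_{2x}$ is a subsheaf of $\pi_\star A$. It is a bundle of rank $p$ with $\chi=0$, and its determinant does not depend on the line. Let $G_0=\pi_\star A(-x)$ be the preimage of the line $A(-x)/A(-2x)$, and let $G_1$ be the preimage of any other line. For $P$ as above, the isomorphism
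$$(\pi_\star A)_S\otimes P\cong\pi_\star(A_S\otimes\pi^\star P)\cong(\pi_\star A)_S$$
is locally multiplication by $\varphi$. It therefore preserves every line in $A|_{2x}$, and
\begin{equation}\label{fixed}
(G_i)_S\otimes P\cong(G_i)_S,\qquad i=0,1.
\end{equation}

The section of $A$ vanishes simply at $x$, so it lies in $G_0$ but not in $G_1$. Hence $\Theta_{G_1}$ is a divisor which misses the origin. On the other hand, $\Theta_{G_0}$ contains the origin, and is the preimage of a principal theta divisor $\Theta'$ under $J\to J/\Sigma=J'$. The two divisors are thus distinct and linearly equivalent. Since $\Sigma$ has no nontrivial characters, a $\Sigma$-invariant member of their linear system is cut out by an invariant section, that is, by a section of $\cO_{J'}(\Theta')$. So $\Theta_{G_0}$ is the only such member, and $\Theta_{G_1}$ is not $\Sigma$-invariant.

Set $G=G_1\oplus G_0^{\oplus(n/p-1)}$. Then
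$$\Theta_G=\Theta_{G_1}+(n/p-1)\Theta_{G_0}$$
is a divisor which is not $\Sigma$-invariant. Choose $\zeta\in J(\Bbbk)$ such that $G\otimes\kappa^{-1}\otimes\zeta$ has trivial determinant, and let $z$ be its moduli point. It is fixed by $K$ because of \eqref{fixed}, and $\theta(z)$ is a translate of $\Theta_G$.
\end{proof}

\begin{proposition}\label{obstruction}
If $p|\gcd(n,m)$, the $J[p]$-module $\mathsf V$ is not a direct sum of a projective module and of characters.
\end{proposition}

\begin{proof}
Let $z$ be given by Lemma \ref{point}, and let $\iota:H\to SU_C(n)$ be its orbit map. By equivariance, $\iota$ lands in the domain of $\theta$. Since $\theta\circ\iota$ is not constant on $\Sigma$, some linear form gives a section $s$ of $\mathcal L$ with
\begin{equation}\label{s}
s(z)=0,\qquad(\iota^\star s)|_\Sigma\neq0.
\end{equation}
A general linear form gives a section $s'$ such that $\iota^\star s'$ vanishes nowhere. Using the norm \eqref{norm}, we form the $K$-invariant section
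$$f=\mathsf N(s)\,\mathsf N(s')^{m/p-1}\in\mathsf V.$$

Suppose that $\mathsf V=V_1\oplus V_2$, with $V_1$ projective and $V_2$ a sum of characters, and write $f=f_1+f_2$. The module $V_1$ is free over $K$, so $f_1\in DV_1$. The unipotent group $H$ acts trivially on $V_2$. Let $\epsilon:\mathsf V\to\mathcal L^m|_z\cong\Bbbk$ be evaluation at $z$. The action of $H$ trivializes $\iota^\star\mathcal L^m$, and identifies $\iota^\star f$ with the function $a\mapsto\epsilon(a^{-1}f)$ on $H$. Now $K$ fixes $z$ and acts trivially on the fiber over $z$, so $\epsilon\circ D=0$. As $D$ commutes with $H$, we get $\iota^\star f_1=0$. The function $\iota^\star f=\iota^\star f_2$ is therefore constant. It vanishes at the identity, so $\iota^\star f=0$.

Represent $\iota^\star s$ by a function $\psi$ on $H$. Then $\iota^\star\mathsf N(s)$ generates the ideal $(\psi^p)$. This is clear for $K=\alpha_p$. For $K=\mathbb Z/p\mathbb Z$, the equality $\sigma\circ\iota=\iota$ shows that all the sections $\iota^\star(\sigma^is)$ have the same zero scheme. For the same reason, $\iota^\star\mathsf N(s')$ is invertible. We conclude that
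$$\Fr^\star\big(\psi^{(p)}\big)=\psi^p=0,$$
where $\psi^{(p)}$ is the base change of $\psi$ to $H^{(p)}$. By \eqref{frob}, $\psi^{(p)}$ vanishes on $\Sigma^{(p)}$. Hence $\psi$ vanishes on $\Sigma$, contradicting \eqref{s}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{genus}]
Write $\mathcal F$ for the Fourier--Mukai transform on $J$, and $\phi_A:J\to J$ for the homomorphism defined by a line bundle $A$ and the principal polarization. The fiber product of $d:J\to J$ with itself is $J\times J[d]$. Base change gives
\begin{equation}\label{pp}
d^\star d_\star A\cong A\otimes\mathcal F\left(\phi_{A\star}\cO_{J[d]}\right).
\end{equation}

Assume (i). We claim that the representations of $\sG_n$ of weight $-m$ are completely reducible. If $p\nmid n$, this holds because $\sG_n$ is linearly reductive. Otherwise $p\nmid m$. Let $\sG'\subset\sG_n$ be the preimage of the $p$-primary part of $J[n]$. Its pushout along the character $\lambda\mapsto\lambda^{-m}$ of $\mathbb G_m$ is nondegenerate, so the claim holds for $\sG'$ by (T2). It follows for $\sG_n$ by averaging over $\sG_n/\sG'$, whose order is prime to $p$.

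Thus $\sE_{n,m}$ is a sum of simple bundles $\sB(V')$. Their endomorphism bundles $\mathcal F(\End V')$ are homogeneous, so they are semihomogeneous by \cite[Theorem 5.8]{Mu1}. This proves (ii). By \eqref{pp}, the bundle $n^\star n_\star\sL^m$ is a sum of copies of $\sL^m$. The inclusion
$$\sE_{n,m}\hookrightarrow n_\star n^\star\sE_{n,m}\cong\mathsf V\otimes n_\star\sL^m$$
therefore comes from an inclusion of representations of weight $-m$, and so it splits. This proves (iii).

Now suppose that $p|\gcd(n,m)$, and let $E'=\sB(V')$ be an indecomposable summand of $\sE_{n,m}$. We show that each of (ii) and (iii) forces $V'$ to be either projective or a sum of characters as a $J[p]$-module. This will contradict Proposition \ref{obstruction}. If $E'$ is simple, then $J[p]$ acts on $V'$ by scalars, since it commutes with $\sG_n$. This settles (ii).

Assume that $E'$ is a summand of $d_\star A$. By \eqref{pp}, $d^\star E'\otimes A^{-1}$ is homogeneous. Comparing slopes, we find $n\phi_A=d^2m$ in $\End(J)$. A rational number in $\End(J)$ is an integer, so $\phi_A$ is multiplication by an integer $c$. We have $(d_\star A)^\vee\cong d_\star A^{-1}$, and $\mathcal F$ exchanges $d^\star$ with $d_\star$ \cite{Mu2}. Hence \eqref{pp} yields
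$$\mathcal End(d_\star A)\cong d_\star\left(A^{-1}\otimes d^\star d_\star A\right)\cong\mathcal F\left(d^\star c_\star\cO_{J[d]}\right).$$
The sheaf $d^\star c_\star\cO_{J[d]}$ is a free module on $J[N]$, where $N=d^2/\gcd(c,d)$. Its summand $\End V'=V'\otimes V'^\vee$ is thus a nonzero projective module on $J[N]$. It is also a module on $J[n]$. It follows that the $p$-adic valuations satisfy $v_p(N)\leq v_p(n)$.

If equality holds, $J[N]$ and $J[n]$ have the same local rings at their common points. Then $\End V'$ is a projective representation of $J[n]$, hence of $J[p]$. So is $V'$, being a summand of $V'\otimes\End V'$. If the inequality is strict, $\End V'$ is a module on $J[n/p]$, which is the kernel of $J[n]\to J[p]^\vee$. Then $J[p]$ acts trivially on $\End V'$, and therefore acts on $V'$ through a character.
\end{proof}

\end{document}
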